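\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Non-uniqueness for pseudo-relativistic Kohn-Sham equations]{Non-uniqueness of strong solutions for the time-dependent pseudo-relativistic Kohn-Sham equations}
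\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-dependent Kohn-Sham equations in dimension $3$ with kinetic energy $\sqrt{1-\Delta}$, Coulomb interaction and an attractive local exchange potential such as $-\rho^{1/3}$. We prove that their solutions are not unique in the energy space, although the equations are energy subcritical. For every $\sigma<1$, a dense set of initial data in $H^\sigma$ gives rise to two solutions which are continuous in $H^\sigma$, conserve the mass and the energy, and have different densities at every positive time of their interval of existence. Both are limits of regular solutions, and a single orbital is enough. The exponent $1$ is optimal: for data in $H^\sigma$ with $\sigma>1$, finite-energy weak solutions are locally unique.
\end{abstract}

\maketitle

\section{Introduction}

Time-dependent density functional theory replaces the many-body Schr\"odinger equation by a closed non-linear system for one-particle orbitals, the time-dependent Kohn-Sham equations \cite{KS,RG}. In its simplest form, the adiabatic local density approximation, the orbitals move in the sum of the potential of the nuclei, the Coulomb potential of their density $\rho$, and a negative multiple of $\rho^{1/3}$ which accounts for exchange. The purpose of the model is to predict the density. A basic question is therefore whether the initial orbitals determine it.

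Breteaux, Fantechi and Faupin \cite{BFF} constructed finite-energy weak solutions for the kinetic energies $(1-\Delta)^s$, $0<s<\frac32$, and proved uniqueness for $s\ge1$. They left uniqueness open for $s<1$, and in particular in the pseudo-relativistic case $s=\frac12$, which is the physical case in that range. In \cite[Section 6.2]{BFF} they suggest that the obstruction is a technical one. We show that for $s=\frac12$ uniqueness is false, even for strong solutions which conserve the energy, and we find the Sobolev exponent above which it is restored.

\subsection{The pseudo-relativistic Kohn-Sham equations}

Let $\omega(\xi)=\sqrt{1+|\xi|^2}$ and $D=-i\nabla$. For a sequence of orbitals $\bpsi=(\psi_k)_{k\ge0}$ on $\R^3$, with density $\rho_{\bpsi}=\sum_k|\psi_k|^2$, the equations are
\begin{equation}\label{KS}
i\partial_t\bpsi=\omega(D)\bpsi+\big(\mu\rho_{\bpsi}^\alpha+w*\rho_{\bpsi}+V\big)\bpsi,\qquad \bpsi(0)=\bphi .
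\end{equation}
The associated energy is
\[
\mathcal E(\bpsi)=\frac12\sum_k\|\psi_k\|_{H^{1/2}}^2+\int_{\R^3}\Big(\frac{\mu\rho_{\bpsi}^{\alpha}}{2\alpha+2}+\frac14\,w*\rho_{\bpsi}+\frac12V\Big)\rho_{\bpsi}\dd x .
\]

\subsection{Notations}

Bold letters denote sequences of orbitals, seen as functions with values in $\ell^2$. Thus $|\bpsi|^2=\rho_{\bpsi}$, and $\|\bpsi\|_p$ is the $L^p$ norm of $|\bpsi|$. The norm of $\ell^2(H^\sigma)$ is written $\|\cdot\|_{H^\sigma}$. We set $\be=(1,0,0,\dots)\in\ell^2$, while $e_1,e_2,e_3$ is the canonical basis of $\R^3$. Scalar products are antilinear in the first argument. The letters $C,c$ stand for positive constants which may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$.

\subsection{Assumptions}

The following conditions are in force in the whole paper.
\begin{itemize}
\item[(A1)] $\mu<0$ and $\frac14<\alpha<\frac12$.
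\item[(A2)] $w(x)=\kappa/|x|$ with $\kappa\in\R\setminus\{0\}$.
\item[(A3)] $V\in W^{2,\infty}(\R^3)$ is real, harmonic outside a ball, and tends to $0$ at infinity.
\end{itemize}
The physical model has $\mu<0$, $\alpha=\frac13$ and $\kappa>0$. Condition (A3) holds for $V=0$ and for the potential of finitely many smeared nuclei, and it implies $V(x)=O(1/|x|)$. The bound $\alpha<\frac12$ is the condition of energy subcriticality, so that \eqref{KS} is covered by the local existence theorem of \cite{BFF}.

\subsection{Main results}

We use the notions of solution of \cite{BFF}, for positive times.

\begin{definition}
A weak solution on $[0,T]$ is an element $\bpsi$ of $L^\infty([0,T];\ell^2(H^{1/2}))\cap W^{1,\infty}([0,T];\ell^2(H^{-1/2}))$ which satisfies \eqref{KS} in $\ell^2(H^{-1/2})$ for almost every $t$. It is a strong solution in $\ell^2(H^\sigma)$, $\sigma\ge\frac12$, if it belongs to $\Cc([0,T];\ell^2(H^\sigma))\cap\Cc^1([0,T];\ell^2(H^{\sigma-1}))$.
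\end{definition}

\begin{theorem}\label{thm:main}
Let $\bphi^\circ=(\varphi_0^\circ,\dots,\varphi_{k_0}^\circ,0,\dots)$ be a finite family in $\Cc_c^\infty(\R^3)$, with $k_0\ge0$ and $\varphi_0^\circ\neq0$. There is $T>0$ with the following property. For all $\sigma<1$ and $\epsilon>0$ there is a smooth function $\varphi_0$ with $\|\varphi_0-\varphi^\circ_0\|_{H^\sigma}<\epsilon$ such that \eqref{KS}, with the initial condition $\bphi=(\varphi_0,\varphi_1^\circ,\dots,\varphi_{k_0}^\circ,0,\dots)$, has two solutions $\bpsi^0,\bpsi^1$ on $[0,T]$ satisfying:
\begin{enumerate}[label=\roman*)]
\item Both are strong solutions in $\ell^2(H^{\sigma'})$ for every $\sigma'\in[\frac12,1)$;
\item Both conserve the mass of each orbital and the energy;
\item Each is the limit in $\Cc([0,T];\ell^2(H^{\sigma'}))$, for every $\sigma'<1$, of strong solutions of \eqref{KS} in $\ell^2(H^{3/2})$ with initial data in $\Cc_c^\infty$;
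\item $\rho_{\bpsi^0(t)}\neq\rho_{\bpsi^1(t)}$ for every $t\in(0,T]$.
\end{enumerate}
If $\varphi_0^\circ,\dots,\varphi_{k_0}^\circ$ are orthonormal, then so are $\varphi_0,\varphi_1^\circ,\dots,\varphi_{k_0}^\circ$.
\end{theorem}

By ii) and iii), neither the conservation laws nor the approximation by smooth data selects a solution. For $\alpha=\frac13$, both non-linear terms are scaling critical in $L^2$, so uniqueness fails up to one full derivative above scaling. The next result, whose proof is standard, shows that it fails no further.

\begin{theorem}\label{thm:unique}
Let $1<\sigma<1+2\alpha$ and $\bphi\in\ell^2(H^\sigma)$. There are $T>0$, depending only on a bound for $\|\bphi\|_{H^\sigma}$, and a strong solution of \eqref{KS} in $\ell^2(H^\sigma)$ on $[0,T]$. It is the only weak solution on $[0,T]$ with initial condition $\bphi$.
\end{theorem}

\begin{corollary}
Consider the set of initial data for which \eqref{KS} has two distinct weak solutions on every sufficiently short interval $[0,T]$. Its intersection with $\ell^2(H^\sigma)$ is dense in $\ell^2(H^\sigma)$ if $\frac12\le\sigma<1$, and is empty if $\sigma>1$.
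\end{corollary}

Here is the mechanism behind Theorem \ref{thm:main}. We add to $\varphi_0^\circ$ a sequence of wave packets, placed farther and farther along the first axis. The $n$-th packet has frequency $N_n$ and is slightly larger than a box of size $N_n^{-1/2}\times N_n^{-1/2}\times N_n^{-1}$. Its $H^\sigma$ norm is $N_n^{\sigma-1+o(1)}$, but its amplitude is large, and the exchange term makes it modulationally unstable at a rate $\lambda_n\to\infty$.

Each packet carries a small ripple, tuned so that it decays in the electric field of the solution $\bpsi^0$. A very small change of that field spoils the tuning. The ripple then grows, and it displaces the center of charge of the packet. The resulting dipole changes the field at the packet $n-1$, and so on. The $n$-th step takes a time of order $\lambda_n^{-1/2}$, so the signal comes in from infinity in an arbitrarily short time.

Two features keep both solutions under control. First, each packet spreads slowly in one direction. This switches off the growth of the ripple while it is still small. Second, we describe the packets up to an error $e^{-c\lambda_n^2}$, which their other unstable modes have no time to amplify.

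\subsection{Comparison with the literature}

For the non-relativistic Kohn-Sham equations we refer to \cite{PS,KLYY,BFF}. Without the exchange term, the pseudo-relativistic equation is locally well-posed in $H^{1/2}$ \cite{Le}, and for one orbital and $V=0$ even in $H^\sigma$, $\sigma>\frac14$ \cite{HL}. For half-wave equations with a power non-linearity in dimension $3$, Strichartz estimates give well-posedness above $H^1$ \cite{Di}, and the proof of Theorem \ref{thm:unique} follows that scheme. Radial data are treated in \cite{BGV,FGO,HW}. The exponent $1$ is the one associated with concentration along a light ray. It appears in the ill-posedness result of \cite{LW} for a half-wave equation with a different non-linearity. Norm inflation and failure of uniform continuity are proved in \cite{CP,Di}. These last results compare solutions with different initial data.

Non-uniqueness for Schr\"odinger and wave equations is known in classes of very weak solutions, see \cite{Ch,Pe,QZ}. We do not know of an earlier example in the energy space for a Kohn-Sham or half-wave equation.

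The idea of deriving non-uniqueness from an instability comes from fluid mechanics, see \cite{Vi,ABC} for forced equations. Without forcing, a transfer through infinitely many scales was used by Coiculescu and Palasek \cite{CPa}. Our strategy is closest to the works of Coiculescu \cite{Co} and of Hou, Qin, Song and Zhang \cite{HQSZ} on the planar Euler equations, where a perturbation is passed along infinitely many vortices with shorter and shorter time scales. See also \cite{VP} for the Vlasov-Poisson system. The instability we use is the classical one of Bespalov-Talanov and Benjamin-Feir \cite{BT,BF}. The lens transform and profiles with a fast periodic variable are standard tools of non-linear geometric optics, see e.g.\ \cite{Ca}.

\subsection{Outline of the article}

Section \ref{sec:prelim} collects non-linear and propagation estimates. In Section \ref{sec:packet} we construct one packet and compute its response to an external field. In Section \ref{sec:finite} we build exact solutions containing finitely many packets. Theorem \ref{thm:main} is proved in Section \ref{sec:cascade}. Section \ref{sec:unique} contains the proof of Theorem \ref{thm:unique} and lists the cases which are not covered.

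\section{Preliminary estimates}\label{sec:prelim}

\subsection{Control of the non-linear terms}

Set $F(\bu)=|\bu|^{2\alpha}\bu$.

\begin{lemma}\label{lem:NL}
For $\bu,\bv\in\ell^2$,
\begin{align}
\big||\bu|^{2\alpha}-|\bv|^{2\alpha}\big|\,|\bv|&\le|\bv|^{2\alpha}|\bu-\bv|,\label{pt1}\\
|\im\langle\bu-\bv,F(\bu)-F(\bv)\rangle|&\le\alpha\max(|\bu|,|\bv|)^{2\alpha}|\bu-\bv|^2.\label{pt2}
\end{align}
For functions on $\R^3$, $x\in\R^3$ and $1<r<1+2\alpha$,
\begin{gather}
\|F(\bu)\|_{H^r}\lesssim\|\bu\|_\infty^{2\alpha}\|\bu\|_{H^r},\label{tame}\\
\|(w*g)\bu\|_2\lesssim\|g\|_{6/5}\|\bu\|_3,\qquad\|w*|\bu|^2\|_\infty\lesssim\|\bu\|_{H^{1/2}}^2,\label{HLS}\\
\|w*|\bu|^2\|_{H^2(B(x,3))}\lesssim\|\bu\|_2^2+\|\bu\|_2\|\bu\|_{L^\infty(B(x,4))}.\label{ell}
\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{pt1} follows from $|x^{2\alpha}-1|\le|x-1|$ for $x\ge0$. Next,
\[
\im\langle\bv,F'(\bu)\bv\rangle=2\alpha|\bu|^{2\alpha-2}\re\langle\bv,\bu\rangle\im\langle\bv,\bu\rangle
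\]
has modulus at most $\alpha|\bu|^{2\alpha}|\bv|^2$. Integration along a segment gives \eqref{pt2}.

Let $p=1+2\alpha$ and $\bu_\pm=\bu(\cdot\pm y)$. Since $F'$ is H\"older continuous of order $2\alpha$,
\[
|F(\bu_+)-2F(\bu)+F(\bu_-)|\lesssim\|\bu\|_\infty^{2\alpha}|\bu_+-2\bu+\bu_-|+\sum_\pm|\bu_\pm-\bu|^p .
\]
We square and integrate against $|y|^{-3-2r}\dd x\dd y$. As $r<2$, the left-hand side gives $\|F(\bu)\|^2_{\dot H^r}$ and the first term on the right gives $\|\bu\|_\infty^{4\alpha}\|\bu\|_{\dot H^r}^2$. As $r/p<1$, the last term gives the power $2p$ of the norm of $\dot B^{r/p}_{2p,2p}$. In terms of dyadic blocks it is bounded by $C\sum_j2^{2jr}\|\Delta_j\bu\|_{2p}^{2p}\lesssim\|\bu\|_\infty^{4\alpha}\|\bu\|_{H^r}^2$. This proves \eqref{tame}.

The bounds \eqref{HLS} follow from the Hardy-Littlewood-Sobolev and Kato inequalities. Finally \eqref{ell} is the interior elliptic estimate for $-\Delta(w*|\bu|^2)=4\pi\kappa|\bu|^2$.
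\end{proof}

Functions in $H^2$ are multipliers of $H^r$ for $0\le r\le2$. By localization, \eqref{ell} therefore gives
\begin{equation}\label{tameH}
\|(w*|\bu|^2)\bu\|_{H^r}\lesssim\big(\|\bu\|_2^2+\|\bu\|_2\|\bu\|_\infty\big)\|\bu\|_{H^r}.
\end{equation}

\subsection{Propagation estimates}

For a non-empty set $O\subset\R^3$, let $\vartheta$ be the convolution of $\frac14\dist(\cdot,O)$ with a fixed mollifier, and let $m_O=e^{-\vartheta}\sim e^{-\dist(\cdot,O)/4}$. We also fix a partition of unity $\zeta_l=\zeta(\cdot-l)$, $l\in\mathbb Z^3$, with $\zeta\in\Cc_c^\infty(B(0,1))$.

\begin{lemma}\label{lem:prop}
Let $\bv\in\Cc([0,T];\ell^2(H^1))\cap\Cc^1([0,T];\ell^2(L^2))$, $T\le1$, solve $i\partial_t\bv=\omega(D)\bv+\bg$. Then, uniformly in $O$,
\begin{equation}\label{weight}
\Big|\frac{\mathrm d}{\mathrm dt}\|m_O\bv\|_2^2-2\im\langle m_O\bv,m_O\bg\rangle\Big|\lesssim\|m_O\bv\|_2^2 .
\end{equation}
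In particular $\|m_O\bv(t)\|_2\sim\|m_O\bv(0)\|_2$ if $\bg$ is the product of $\bv$ by a real function. Moreover, for $|t|\le1$ and $0\le r\le2$,
\begin{equation}\label{offdiag}
\|\zeta_le^{-it\omega(D)}\zeta_{l'}\bu\|_{H^r}\lesssim e^{-|l-l'|/2}\|\zeta_{l'}\bu\|_{H^r}.
\end{equation}
\end{lemma}

\begin{proof}
Away from the origin, the convolution kernel $\mathsf k$ of $\omega(D)$ satisfies $|\mathsf k(z)|\lesssim|z|^{-4}e^{-|z|/2}$, see \cite[Sections 7.11--7.12]{LL}. The operator $m_O\omega(D)m_O^{-1}-\omega(D)$ has the principal value kernel
\[
\mathsf k(z)\big(e^{\vartheta(y)-\vartheta(x)}-1\big)=-\nabla\vartheta(x)\cdot z\,\mathsf k(z)+O\big(|z|^{-2}e^{-|z|/4}\big),\qquad z=x-y .
\]
Since $z\,\mathsf k(z)$ is the kernel of $i\nabla\omega(D)$, this operator is bounded on $L^2$, and \eqref{weight} follows. For $|b|=\frac12$ the function $\im\omega(\xi+ib)$ is bounded. Hence $e^{b\cdot x}e^{-it\omega(D)}e^{-b\cdot x}$ is bounded on $H^r$. Taking $b$ in the direction of $l-l'$ gives \eqref{offdiag}.
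\end{proof}

\section{A wave packet as an amplifier}\label{sec:packet}

\subsection{Parameters and statement}

Let $\lambda_2=2$ and
\[
\lambda_{n+1}=\lambda_n^{n^4},\quad h_n=\lambda_n^{-n},\quad N_n=\lambda_n^{n^2},\quad R_n=\lambda_n^{n^3},\quad A_n=\Big(\frac{\lambda_n}{\alpha|\mu|}\Big)^{\frac1{2\alpha}} .
\]
The $n$-th packet will have growth rate $\lambda_n$, frequency $N_n$ and amplitude $A_n$. It will lie at distance $R_n$ from the origin, and $h_n$ measures how slowly its envelope varies. For every fixed $C$ and all large $n$,
\begin{equation}\label{hier}
\lambda_n^C\le h_n^{-1},\quad h_n^{-C}\le N_n,\quad N_n^C\le R_n,\quad R_n^C\le\lambda_{n+1},\quad R_{n+1}^C\le e^{\lambda_n^{1/8}},
\end{equation}
and $C\lambda_n\le A_n\le\lambda_n^2/C$ by (A1). We use these relations without further comment.

In this section $T\in(0,1]$ is fixed, $n$ is large, and we drop the index $n$. A real function $\Phi$ on $[0,T]\times\bar B(0,4)$ is called \emph{admissible} if it is continuous, harmonic in $x$, and $|\Phi|\le R^{-1/2}$. For a function of time we set
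\[
\langle g\rangle_\lambda=\int_0^Te^{-2\lambda t}|g(t)|\dd t .
\]

\begin{prop}\label{prop:amp}
Let $n$ be large. To every pair $(\Phi^0,\Phi^1)$ of admissible functions one can associate $U^0,U^1\in\Cc^1([0,T];\Cc_c^\infty(B(0,2)))$ such that, for $j=0,1$ and $t\in[0,T]$:
\begin{enumerate}[label=\roman*)]
\item $U^0(0)=U^1(0)$. For fixed $n$, this function stays in a bounded subset of $\Cc^\infty$, and it depends continuously in $L^2$ on $(\Phi^0,\Phi^1)$ for the uniform norm.
\item $\|U^j\|_\infty\le\frac{11}{10}A$, and $\|U^j\|_{H^\sigma}\le h^{-8}N^{\sigma-1}$ for $0\le\sigma\le2$.
\item $\big\|i\partial_tU^j-\omega(D)U^j-(\mu|U^j|^{2\alpha}+w*|U^j|^2+\Phi^j)U^j\big\|_2\le e^{-\lambda^2/2}$.
\item Suppose that $\Phi^1-\Phi^0=c_0(t)+E(t)x_1+\Psi(t,x)$, where $c_0,E$ are continuous, $E$ does not change sign, and
\begin{equation}\label{input}
|E|\le1,\qquad\langle E\rangle_\lambda\ge e^{-\lambda^{1/8}},\qquad\big\langle\sup\nolimits_x|\Psi|\big\rangle_\lambda\le N^{-1}\langle E\rangle_\lambda .
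\end{equation}
Then there are a number $d_*\ge N^{-3}$ and a continuous function $d:[0,T]\to[0,1]$, with $d(t)\ge d_*$ for $t\ge\lambda^{-1/4}$, such that
\begin{equation}\label{output}
\Big|\int x\big(|U^1|^2-|U^0|^2\big)\dd x+d(t)e_1\Big|\le h^{1/4}d_* .
\end{equation}
\end{enumerate}
\end{prop}

The rest of the section proves this proposition. We write $f\lessapprox g$ if $f\le\lambda^Cg$ with $C$ independent of $n$ and of $\Phi^0,\Phi^1$. Any positive power of $h$ beats such a loss.

\subsection{The ansatz}

We first consider one admissible $\Phi$. Set
\[
K=\sqrt{2\lambda N},\quad\varepsilon=h^{10},\quad\Lambda=\lambda T,\quad\tau=\lambda t,\quad y=\big(Kx_1,Kx_2,\varepsilon N(x_3-t)\big).
\]
A dot denotes $\partial_\tau$. For $U=Ae^{iN(x_3-t)}f(\tau,y)$, the equation to be solved approximately is
\begin{equation}\label{feq}
i\dot f=\Omega(D_y)f-\alpha^{-1}|f|^{2\alpha}f+\lambda^{-1}(w*|U|^2+\Phi)f,
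\end{equation}
where
\[
\Omega(\eta)=\lambda^{-1}\big(\omega(\xi)-\xi_3\big),\qquad\xi=\big(K\eta_1,K\eta_2,N(1+\varepsilon\eta_3)\big).
\]
On the complex polydisc of radius $h^{-2}$, $\Omega$ is holomorphic and equals $(\eta_1^2+\eta_2^2)/(1+\varepsilon\eta_3)+O(\lambda h^{-8}/N)$. By Cauchy's estimates, its Taylor polynomial of degree $\lambda^2-1$ is $\eta_1^2+\eta_2^2+\varepsilon\mathcal R(\eta)$, with
\begin{equation}\label{Rpol}
\mathcal R(\eta)=-(\eta_1^2+\eta_2^2)\eta_3+\sum_{|\gamma|<\lambda^2}c_\gamma\eta^\gamma,\qquad|c_\gamma|\lesssim h^{2+2|\gamma|}.
\end{equation}
Furthermore,
\begin{equation}\label{Taylor}
|\Omega(\eta)-\eta_1^2-\eta_2^2-\varepsilon\mathcal R(\eta)|\le N^C(Ch^2|\eta|)^{\lambda^2},\qquad\eta\in\R^3 .
\end{equation}
For $|\eta|\le h^{-2}/8$ this is again Cauchy's estimate. For larger $\eta$ one bounds each term separately, using $|\Omega(\eta)|\lesssim N|\eta|$.

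Fix $\chi\in\Cc_c^\infty(B(0,1);[0,1])$, equal to $1$ on $\bar B(0,\frac12)$, with the Gevrey bounds $|\partial^\gamma\chi|\le C^{|\gamma|}\gamma!^2$. Put $\varsigma=1-\chi(2\,\cdot)$ and $\tilde\chi=\chi(\cdot/3)$. Thus $\varsigma=0$ on $\bar B(0,\frac14)$ and $\varsigma=1$ outside $B(0,\frac12)$.

Split $\Phi=\Phi(t,0)+\partial_1\Phi(t,0)x_1+\Phi_{\rm r}$. By harmonicity the three terms are $O(R^{-1/2})$. We remove the first two by a Galilean transformation, and we let the packet spread in the direction $y_2$ by a lens transform. Define
\begin{gather*}
p=-\frac1K\int_0^t\partial_1\Phi(t',0)\dd t',\qquad q=2\int_0^\tau p\dd\tau',\qquad M=1+\frac{\tau}{\sqrt\lambda},\\
\Theta=py_1+\frac{\dot M}{4M}y_2^2-\int_0^\tau p^2\dd\tau'-\int_0^t\Phi(t',0)\dd t',\\
X=\Big(h^2(y_1-q),\frac{hy_2}M,h^2y_3\Big),\qquad\theta=y_1-q+y_3=\frac{X_1+X_3}{h^2},\\
\beta(\tau,X)=M^{-\alpha}e^{-2\alpha\lambda^2\varsigma(X)},\qquad S(\tau,X)=-\lambda^2\varsigma(X)+\frac i\alpha\int_0^\tau\beta\dd\tau' .
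\end{gather*}
The ansatz is
\begin{equation}\label{ansatz}
f=M^{-1/2}e^{i\Theta+S}\,\chi(X)\big(1+\phi(\tau,X,\theta)\big),
\end{equation}
with a small profile $\phi$, $2\pi$-periodic in $\theta$. Note that $|X|\le5$ implies $|x-te_3|\le N^{-1/3}$.

The conjugates of $D_{y_1},D_{y_2},D_{y_3}$ by $e^{i\Theta+S}$ act on functions of $(X,\theta)$ as
\[
P_1=p+Q_1,\qquad P_2=\frac{\dot M}{2h}X_2+Q_2,\qquad P_3=Q_3,
\]
where
\[
Q_i=D_\theta+h^2\big(D_{X_i}+(D_{X_i}S)\big)\quad(i=1,3),\qquad Q_2=\frac hM\big(D_{X_2}+(D_{X_2}S)\big).
\]
We substitute \eqref{ansatz} in \eqref{feq}, with $\Omega$ replaced by its Taylor polynomial. Since $\ddot M=0$ and $\dot q=2p$, the time derivatives of $M^{-1/2}e^{i\Theta}$, $X$ and $\theta$ cancel $P_1^2+P_2^2-Q_1^2-Q_2^2+\lambda^{-1}(\Phi-\Phi_{\rm r})$. In the region $|X|<\frac12$, where $\chi=1$, what remains is
\begin{equation}\label{exact}
\begin{split}
i\dot\phi={}&D_\theta^2\phi-\frac\beta\alpha\big(|1+\phi|^{2\alpha}-1\big)(1+\phi)\\
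&+\big(Q_1^2-D_\theta^2+Q_2^2+\varepsilon\mathcal R(P)+\lambda^{-1}\Phi_{\rm r}+\lambda^{-1}w*|U|^2\big)(1+\phi).
\end{split}
\end{equation}
The first line is a non-linear Schr\"odinger equation on the circle, with $X$ as a parameter. The second line will be a perturbation of size $h^2$.

\subsection{The linearized equation}

We regard $(X,\theta)$ as a point of the torus $(\R/2\pi\mathbb Z)^4$. Let $\mathcal A$ be the Banach algebra of functions on this torus with
\[
\|\phi\|=\sum_{l\in\mathbb Z^4}e^{\lambda^{-4}|l|^{1/2}}|\hat\phi(l)|<\infty,
\]
and let $\Pi$ be the Fourier projection on $|l|\le\lambda^{14}$. For $|\gamma|\le\lambda^2+1$,
\begin{equation}\label{gev}
\|\partial^\gamma\phi\|_\infty\le\lambda^{C|\gamma|}\|\phi\|,\qquad\|\partial^\gamma(1-\Pi)\phi\|_\infty\le\lambda^{C|\gamma|}e^{-\lambda^2}\|\phi\| .
\end{equation}
We write $\phi^\flat$ for the mean of $\phi$ in $\theta$, and $\phi^\sharp=\phi-\phi^\flat$.

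If $g$ is holomorphic and bounded by $1$ in the complex $\lambda^{-7}$-neighborhood of $[0,1]$, then
\begin{equation}\label{comp}
\|g(\varsigma)\|\lessapprox1 .
\end{equation}
Indeed, for fixed $X$ the seminorm $|u|_X=\sum_\gamma(c\lambda^{-7})^{|\gamma|}\gamma!^{-2}|\partial^\gamma u(X)|$ is submultiplicative, and $|\varsigma-\varsigma(X)|_X\le\frac12\lambda^{-7}$ if $c$ is small. The Taylor series of $g$ at $\varsigma(X)$ gives $|g(\varsigma)|_X\le2$. The Fourier coefficients of $g(\varsigma)$ are therefore $O(\exp(-c\lambda^{-7/2}|l|^{1/2}))$, and \eqref{comp} follows. In particular $\beta$, $\nabla_XS$ and $e^{-2\lambda^2\varsigma}$ have norms $\lessapprox1$.

Let $\mathcal T(\tau,\tau')$ be the real-linear propagator of
\begin{equation}\label{lin}
i\dot\phi=D_\theta^2\phi-2\beta\re\phi .
\end{equation}
It acts pointwise in $X$ and commutes with $\flat$ and $\sharp$. Define
\[
\Gamma(\tau)=\int_0^\tau(2M^{-\alpha}-1)_+^{1/2}\dd\tau',\qquad\tau_*=(2^{1/\alpha}-1)\sqrt\lambda,\qquad\Gamma_*=\Gamma(\tau_*).
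\]
Then $\Gamma=\Gamma_*$ on $[\tau_*,\Lambda]$, and $\Gamma(\tau)=\tau+O(1)$ for $\tau\le\lambda^{1/4}$.

\begin{lemma}\label{lem:lin}
For all $\tau,\tau'\in[0,\Lambda]$,
\begin{equation}\label{Tbound}
\|\mathcal T(\tau,\tau')\phi^\flat\|\lessapprox\|\phi^\flat\|,\qquad\|\mathcal T(\tau,\tau')\phi^\sharp\|\lessapprox e^{|\Gamma(\tau)-\Gamma(\tau')|}\|\phi^\sharp\| .
\end{equation}
Moreover, the equation $i\dot z=z-2M^{-\alpha}\re z$ has a solution $z:[0,\Lambda]\to\mathbb C$ with
\begin{equation}\label{zbound}
e^{-\Gamma}\lessapprox|z|\lessapprox e^{-\Gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The $m$-th Fourier coefficients in $\theta$ of $\re\phi$ and $\im\phi$ solve the real system
\[
\dot u=m^2v,\qquad\dot v=(2\beta-m^2)u .
\]
Fix the value of $\varsigma\in[0,1]$. Then $\beta\in[0,1]$ is non-increasing in $\tau$. For $m=0$ the fundamental matrix is $O(\lambda)$. For $|m|\ge2$ it is $O(1)$, because the logarithmic derivative of $(m^2-2\beta)u^2+m^2v^2$ is $O(|\dot\beta|)$.

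For $|m|=1$ we have $\ddot u=Gu$ with $G=2\beta-1$. Put $\varpi=(|G|+\lambda^{-2})^{1/2}$ and $\mathsf E=\dot u^2+\varpi^2u^2$. Since $G+\varpi^2=2G_++\lambda^{-2}$,
\[
|\dot{\mathsf E}|\le\big(2G_+^{1/2}+\lambda^{-1}+|\dot G|\varpi^{-2}\big)\mathsf E .
\]
Here $G_+^{1/2}\le\dot\Gamma$, and $\int|\dot G|\varpi^{-2}\dd\tau\le2\log(1+\lambda^2)$ as $G$ is monotone. So the fundamental matrix is $O(\lambda^3e^{|\Gamma(\tau)-\Gamma(\tau')|})$.

If $\varsigma$ is moved by at most $\lambda^{-7}$ in the complex plane, $\beta$ changes by $O(\lambda^{-5})$. By Gronwall's lemma the three bounds persist. Now \eqref{comp}, applied to the entries of these matrices, gives \eqref{Tbound}.

For the last claim take $\varsigma=0$ and $z=u+i\dot u$, with $u(\tau_*)>0$, $\dot u(\tau_*)=0$ and $|z(0)|=1$. The lower bound in \eqref{zbound} follows from the bound on the fundamental matrix. On $[0,\tau_*]$ we have $G\ge0$, $u>0$, $\dot u\le0$ and $\dot\varpi\le0$. Hence $\mathsf Z=\varpi u-\dot u$ satisfies
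\[
\dot{\mathsf Z}\le\varpi\dot u-Gu\le-(G/\varpi)\mathsf Z\le-(\dot\Gamma-\lambda^{-1})\mathsf Z .
\]
This gives the upper bound on $[0,\tau_*]$. After $\tau_*$ the fundamental matrix is $O(\lambda^3)$.
\end{proof}

\subsection{The truncated profile equation}

Define $\hat Q_i,\hat P_i$ by replacing, in $Q_i,P_i$, the operators $D_\theta$ and $D_{X_i}$ by $D_\theta\Pi$ and $D_{X_i}\Pi$, and the function $X_2$ by $\tilde\chi X_2$. These operators are bounded on $\mathcal A$, with $\|\hat P_i\|\lessapprox h^{-1}$. In monomials we order the factors as $\hat P_1^{\gamma_1}\hat P_2^{\gamma_2}\hat P_3^{\gamma_3}$. Let
\[
\mathcal B=\hat Q_1^2-D_\theta^2\Pi+\hat Q_2^2+\varepsilon\mathcal R(\hat P)+\lambda^{-1}\tilde\chi\,\Phi_{\rm r},
\]
where $\Phi_{\rm r}$ is expressed as a function of $(\tau,X)$. A harmonic function on $B(0,4)$ extends holomorphically to a fixed complex neighborhood of $\bar B(0,2)$, with a comparable bound. Thus $\|\tilde\chi\Phi_{\rm r}\|\lesssim\sup|\Phi_{\rm r}|$. Together with \eqref{Rpol}, this gives $\|\mathcal B\|\lessapprox h^2$.

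Let $x'\mapsto(Lx',\ell\cdot x')$ be the linear part of the affine map $x\mapsto(X,\theta)$, and set
\[
\mathcal Hg(X,\theta)=\frac{A^2}{\lambda M}\int_{|Lx'|\le2}w(x')\,\big(\chi^2e^{-2\lambda^2\varsigma}g\big)(X-Lx',\theta-\ell\cdot x')\dd x' .
\]
Then $\lambda^{-1}w*|U|^2=\mathcal H(|1+\phi|^2)$ on the support of $U$. The periodization in $X$ plays no role there, because $|X-Lx'|\le3<\pi$. The domain of integration lies in $B(0,N^{-1/3})$, so $\|\mathcal H\|\le h^2$.

In place of \eqref{exact} we solve
\begin{equation}\label{prof}
i\dot\phi=D_\theta^2\phi-2\beta\re\phi+\mathcal N(\phi),
\end{equation}
where
\[
\mathcal N(\phi)=\big(\mathcal B+\mathcal H(|1+\phi|^2)\big)(1+\phi)-\frac\beta\alpha\Big(\big(|1+\phi|^{2\alpha}-1\big)(1+\phi)-2\alpha\re\phi\Big).
\]
The map $\mathcal N$ is smooth on the ball $\|\phi\|\le\frac12$ of the real Banach space $\mathcal A$, and continuous in $\tau$. So \eqref{prof} is locally well-posed in $\mathcal A$ in both time directions. Its solutions are $\Cc^1$ in $\tau$ with values in $\Cc^\infty$.

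We have $\|\mathcal N(0)\|+\|\mathcal N'(0)\|\lessapprox h^2$ and $\|\mathcal N''\|\lessapprox1$. Also $\mathcal N$ commutes with the translations in $\theta$. Hence $\mathcal N(0)^\sharp=0$, and $\mathcal N'(\phi^\flat)$ commutes with $\flat$ and $\sharp$. Suppose that $\phi$ and $\phi+u$ have norms at most $h^{1/5}$. Writing $\mathcal N(\phi+u)-\mathcal N(\phi)=\int_0^1\mathcal N'(\phi+su)u\dd s$, and comparing $\mathcal N'(\phi+su)$ with $\mathcal N'(\phi^\flat+su^\flat)$, we obtain
\begin{equation}\label{Ndiff}
\begin{split}
\|(\mathcal N(\phi+u)-\mathcal N(\phi))^\sharp\|&\lessapprox h^{1/5}\|u^\sharp\|+\|\phi^\sharp\|\,\|u^\flat\|,\\
\|(\mathcal N(\phi+u)-\mathcal N(\phi))^\flat\|&\lessapprox h^{1/5}\|u^\flat\|+(\|\phi^\sharp\|+\|u^\sharp\|)\|u^\sharp\| .
\end{split}
\end{equation}

Now let $\Phi^0,\Phi^1$ be admissible. An index $j$ marks the objects built from $\Phi^j$. Note that $\beta$, $S$ and $\mathcal H$ do not depend on $j$. Define
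\[
b=2\varepsilon(p^0-p^1),\qquad\nu=\sup_x|\Phi_{\rm r}^1-\Phi_{\rm r}^0|+h^2|b|+h^2\int_0^\tau|b|\dd\tau' .
\]
Both $|b|$ and $\nu$ are at most $h^2$. We claim that
\begin{equation}\label{Bdiff}
\|\mathcal B^1-\mathcal B^0-bD_\theta^2\Pi\|\lessapprox\nu .
\end{equation}
The term $-\varepsilon\hat P_1^2\hat P_3$ contributes $\frac12b(p^0+p^1+2\hat Q_1)\hat Q_3=bD_\theta^2\Pi+O(\lambda^Ch^2|b|)$ to $\mathcal B^1-\mathcal B^0$. The sum in \eqref{Rpol} contributes $O(h^4|b|)$. The last term of $\mathcal B$ contributes $O(\sup|\Phi_{\rm r}^1-\Phi_{\rm r}^0|+R^{-1/2}|q^1-q^0|)$. No other term depends on $j$, so \eqref{Bdiff} holds.

\subsection{The two profiles}

Set
\[
I=\int_0^\Lambda e^{-2\Gamma}|b|\dd\tau,\qquad J=\int_0^\Lambda e^{-2\Gamma}\nu\dd\tau,\qquad\delta=\frac{h^{1/4}}{h^{-1}+(I+J)e^{\Gamma_*}}\le h .
\]
Let $\phi^0$ solve \eqref{prof} with $\mathcal N^0$ \emph{backwards} from $\phi^0(\Lambda)=\delta z(\Lambda)\cos\theta$. Let $\phi^1$ solve \eqref{prof} with $\mathcal N^1$ \emph{forwards} from $\phi^1(0)=\phi^0(0)$.

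\begin{lemma}\label{lem:profiles}
Both profiles exist on $[0,\Lambda]$, with $\|\phi^0\|\lessapprox h$ and $\|\phi^1\|\lessapprox h^{1/4}$. Under the hypothesis of Proposition \ref{prop:amp} iv),
\begin{equation}\label{lower}
(|\partial_\theta\phi^1|^2)^\flat\gtrapprox h^{1/2}\qquad\text{for }\tau\ge\tau_*,\ |X|\le\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The decaying profile.} As long as $\|\phi^0\|\le h^{1/5}$, \eqref{Ndiff} at the origin gives
\[
\|\mathcal N^0(\phi^0)^\sharp\|\lessapprox h^{1/5}\|\phi^{0\sharp}\|,\qquad\|\mathcal N^0(\phi^0)^\flat\|\lessapprox h^2+h^{1/5}\|\phi^{0\flat}\|+\|\phi^{0\sharp}\|^2 .
\]
We use Duhamel's formula from time $\Lambda$ and Lemma \ref{lem:lin} to estimate first $\sup e^\Gamma\|\phi^{0\sharp}\|$ and then $\sup\|\phi^{0\flat}\|$. The terms with a factor $h^{1/5}$ are absorbed, and we get
\begin{equation}\label{phi0}
\|\phi^{0\sharp}\|\lessapprox\delta e^{-\Gamma},\quad\|\phi^{0\sharp}-\mathcal T(\tau,\Lambda)\phi^0(\Lambda)\|\lessapprox h^{1/5}\delta e^{-\Gamma},\quad\|\phi^{0\flat}\|\lessapprox h^2 .
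\end{equation}
By continuity, these bounds hold on $[0,\Lambda]$. For $|X|\le\frac14$ we have $\mathcal T(\tau,\Lambda)\phi^0(\Lambda)=\delta z(\tau)\cos\theta$.

\emph{The difference.} The function $u=\phi^1-\phi^0$ vanishes at $\tau=0$ and solves
\[
i\dot u=D_\theta^2u-2\beta\re u+bD_\theta^2\Pi\phi^0+\mathsf e,
\]
where $\mathsf e=\mathcal N^1(\phi^1)-\mathcal N^1(\phi^0)+(\mathcal B^1-\mathcal B^0-bD_\theta^2\Pi)(1+\phi^0)$. Consider an interval $[0,\tau_1]$ on which $\|\phi^1\|\le h^{1/5}$, and let $Y=\sup_{[0,\tau_1]}e^{-\Gamma}\|u^\sharp\|\le2h^{1/5}$. By \eqref{Ndiff}, \eqref{Bdiff} and \eqref{phi0},
\begin{align*}
\|\mathsf e^\sharp\|&\lessapprox h^{1/5}e^\Gamma Y+\delta e^{-\Gamma}(\nu+\|u^\flat\|),\\
\|\mathsf e^\flat\|&\lessapprox\nu+h^{1/5}\|u^\flat\|+\delta Y+e^{2\Gamma}Y^2 .
\end{align*}
The second bound and \eqref{Tbound} give
\begin{equation}\label{uflat}
\|u^\flat(\tau)\|\lessapprox\int_0^\tau\nu\dd\tau'+\delta Y+e^{2\Gamma(\tau)}Y^2 .
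\end{equation}
As $\Gamma$ is non-decreasing, $\int_0^\Lambda e^{-2\Gamma(\tau)}\int_0^\tau\nu\dd\tau'\dd\tau\le\lambda J$. Inserting \eqref{uflat} in the first bound therefore gives
\begin{equation}\label{esharp}
\int_0^{\tau_1}e^{-\Gamma}\|\mathsf e^\sharp\|\dd\tau\lessapprox h^{1/5}Y+\delta J .
\end{equation}
Duhamel's formula for $u^\sharp$ now yields $Y\lessapprox\delta I+h^{1/5}Y+\delta J$, that is
\begin{equation}\label{Ybound}
Y\lessapprox\delta(I+J)\le h^{1/4}e^{-\Gamma_*}.
\end{equation}
With \eqref{uflat} we get $\|\phi^1\|\lessapprox h^{1/4}$. So we can take $\tau_1=\Lambda$.

\emph{Amplification.} Let $|X|\le\frac14$ and $Z=\frac1\pi\int_0^{2\pi}u\cos\theta\dd\theta$. By \eqref{gev}, \eqref{phi0}, \eqref{esharp} and \eqref{Ybound},
\[
i\dot Z=Z-2M^{-\alpha}\re Z+\delta bz+\mathsf e',\qquad\int_0^\Lambda e^{-\Gamma}|\mathsf e'|\dd\tau\lessapprox\delta(h^{1/5}I+J).
\]
The homogeneous equation conserves $\im(\bar zZ)$. Hence
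\begin{equation}\label{wronsk}
\Big|\im(\bar zZ)(\tau)+\delta\int_0^\tau b|z|^2\dd\tau'\Big|\lessapprox\delta(h^{1/5}I+J).
\end{equation}

Assume now the hypothesis of iv). Put
\[
b_*=\frac{2\varepsilon}K\int_0^tE\dd t',\qquad I_0=\frac\varepsilon K\langle E\rangle_\lambda\ge e^{-2\lambda^{1/8}},\qquad\tau_0=\lambda^{1/4}.
\]
Since $\Psi$ is harmonic, $|b-b_*|\lesssim\int_0^t\sup|\Psi|\dd t'$ and $\sup|\Phi^1_{\rm r}-\Phi^0_{\rm r}|\lesssim\sup|\Psi|$. On $[0,\tau_0]$ we have $e^{-2\Gamma}\sim e^{-2\tau}$, while $\int_{\tau_0}^\Lambda e^{-2\Gamma}\dd\tau\lesssim\lambda e^{-2\tau_0}\le h^2I_0$. Fubini's theorem and \eqref{input} thus give
\[
\int_0^{\tau_0}e^{-2\Gamma}|b_*|\dd\tau\sim I_0,\qquad\int_0^\Lambda e^{-2\Gamma}\big(|b-b_*|+\sup|\Phi^1_{\rm r}-\Phi^0_{\rm r}|\big)\dd\tau\lessapprox h^2I_0,
\]
where we used $N^{-1}\le h^2\varepsilon/K$. Consequently $I\sim I_0$ and $J\lessapprox h^2I_0$. Moreover $I_0e^{\Gamma_*}\ge h^{-1}$, so $\delta I_0e^{\Gamma_*}\sim h^{1/4}$.

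Since $b_*$ does not change sign, \eqref{zbound} gives $|\int_0^\tau b|z|^2\dd\tau'|\gtrapprox I_0$ for $\tau\ge\tau_*$. By \eqref{wronsk} and \eqref{zbound}, $|Z|\gtrapprox\delta I_0e^{\Gamma_*}\sim h^{1/4}$ at these times. As $\|\phi^0\|\lessapprox h$, this proves \eqref{lower}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:amp}}

Let $f^j$ and $U^j$ be given by \eqref{ansatz} with the profile $\phi^j$. We omit $j$ when possible.

\emph{Proof of i).} At $\tau=0$, none of $\Theta$, $X$, $\theta$, $\phi$ depends on $j$. The number $\delta$ and the coefficients of $\mathcal N^0$ depend continuously on $(\Phi^0,\Phi^1)$, hence so does $\phi^0(0)\in\mathcal A$. Bounded subsets of $\mathcal A$ are bounded in $\Cc^\infty$.

\emph{Proof of ii).} The uniform bound is clear. By Leibniz' rule and \eqref{gev}, for $|\gamma|\le\lambda^2$ and $|X|\le1$,
\begin{equation}\label{Pbound}
|P^\gamma(1+\phi)|+|P^\gamma(\chi(1+\phi))|\lesssim(\lambda^C/h)^{|\gamma|}.
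\end{equation}
Since $\mathrm dy=Mh^{-5}\mathrm dX$, it follows that
\begin{equation}\label{fbound}
\|D_y^\gamma f\|_2\lesssim h^{-5/2}(\lambda^C/h)^{|\gamma|}.
\end{equation}
Let $\mathfrak m=A^2/(h^5K^2\varepsilon N)$, so that $\|U\|_2^2=\mathfrak mh^5\|f\|_2^2$ and $N^{-2}\le\mathfrak m\lessapprox h^{-15}N^{-2}$. By \eqref{fbound}, $\|U\|_{H^\sigma}\lesssim N^\sigma\mathfrak m^{1/2}$ for $\sigma=0,2$. We conclude by interpolation.

\emph{Proof of iii).} The error in \eqref{feq} has three sources.

The first is the replacement of $\Omega$ by its Taylor polynomial. By \eqref{Taylor} and \eqref{fbound}, it has $L^2$ norm at most $N^C(\lambda^Ch)^{\lambda^2}\le N^Ce^{-\lambda^2}$.

The second is the cutoff $\chi$, which does not commute with the $Q_i$ and $P_i$ and which enters $|f|^{2\alpha}$. These terms are supported in $\frac12\le|X|\le1$, where $|e^S|=e^{-\lambda^2}$. By \eqref{Rpol} and \eqref{Pbound} their sum is $O(N^Ce^{-\lambda^2})$.

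The third is the difference between \eqref{exact} and \eqref{prof}. We write $P^\gamma-\hat P^\gamma$ as a sum of $|\gamma|$ terms $P^{\gamma'}(P_i-\hat P_i)\hat P^{\gamma''}$. Near the support of $\chi$ we have $\tilde\chi=1$, so there $P_i-\hat P_i$ is a combination of $D_\theta(1-\Pi)$ and $D_{X_i}(1-\Pi)$. The operator $P^{\gamma'}$ is local. Thus \eqref{gev} and Leibniz' rule give
\[
|(P^\gamma-\hat P^\gamma)(1+\phi)|\le(\lambda^C/h)^{|\gamma|}e^{-\lambda^2}\qquad\text{for }|X|\le1 .
\]
The terms $Q_1^2-D_\theta^2$ and $Q_2^2$ are treated in the same way. Summing with \eqref{Rpol}, we get $O(N^Ce^{-\lambda^2})$ again.

The return to the variables $(t,x)$ costs a power of $N$, and $N^Ce^{-\lambda^2}\le e^{-\lambda^2/2}$.

\emph{Proof of iv).} By iii), and since the potential there is real,
\[
\frac{\mathrm d}{\mathrm dt}\int x|U|^2\dd x=\langle U,\nabla\omega(D)U\rangle+O(e^{-\lambda^2/2}),\qquad\frac{\mathrm d}{\mathrm dt}\|U\|_2^2=O(e^{-\lambda^2/2}).
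\]
The two self-interactions exert no total force, so
\[
\frac{\mathrm d}{\mathrm dt}\langle U,DU\rangle=-\int\nabla\Phi\,|U|^2\dd x+O(Ne^{-\lambda^2/2})=O(R^{-1/2}).
\]
By i), the masses and the momenta of $U^0$ and $U^1$ therefore agree up to $O(R^{-1/2})$.

Let $v_0=K\varepsilon/N$. For $|\eta|\le h^{-2}$,
\[
\nabla\omega(\xi)=\Big(\frac{\xi_1}N,\frac{\xi_2}N,1\Big)-v_0(\eta_1\eta_3,\eta_2\eta_3,0)+O(v_0h).
\]
By \eqref{fbound} with $|\gamma|=\lambda^2$, the frequencies $|\eta|>h^{-2}$ contribute only $O(N^Ce^{-\lambda^2})$ to the expectation of each of these symbols. Setting $\mathcal K_i^j=h^5\langle D_{y_i}f^j,D_{y_3}f^j\rangle$, we obtain
\begin{equation}\label{ddot}
\frac{\mathrm d}{\mathrm dt}\int x\big(|U^1|^2-|U^0|^2\big)\dd x=-v_0\mathfrak m\Big(\sum_{i=1,2}(\mathcal K_i^1-\mathcal K_i^0)e_i+O(h)\Big).
\end{equation}

We compute $\mathcal K_i$. We have
\begin{align*}
P_i(\chi(1+\phi))&=\chi D_\theta\phi+O(\lambda^Ch^2)\qquad(i=1,3),\\
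P_2(\chi(1+\phi))&=\frac{\dot M}{2h}X_2\,\chi(1+\phi)+O(\lambda^Ch).
\end{align*}
For $g$ supported in $|X|\le1$, an integration by parts in $X_1$ gives
\[
\int g\big(X,h^{-2}(X_1+X_3)\big)\dd X=\int g^\flat\dd X+O(h^2\|g\|_{\Cc^1}).
\]
Therefore, with $\mathcal J=\big((1+\bar\phi)D_\theta\phi\big)^\flat$,
\begin{align*}
\mathcal K_1&=\int\chi^2|e^S|^2(|\partial_\theta\phi|^2)^\flat\dd X+O(\lambda^Ch^2),\\
\mathcal K_2&=\frac{\dot M}{2h}\int\chi^2|e^S|^2X_2\,\mathcal J\dd X+O(\lambda^Ch).
\end{align*}
For each $X$, $\mathcal J$ is the momentum of $1+\phi$ on the circle. It is conserved by the equation in the first line of \eqref{exact}. The remaining terms of \eqref{prof} are $O(\lambda^Ch^2)$ in $\mathcal A$, and $|\mathcal J(0)|\lessapprox\delta^2\le h^2$ by \eqref{phi0}. Hence $|\mathcal J|\lessapprox h^2$ on $[0,\Lambda]$, and $|\mathcal K_2^j|\lessapprox h$. Also $|\mathcal K_1^0|\lessapprox h^2$ by Lemma \ref{lem:profiles}. Define
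\[
d(t)=v_0\mathfrak m\int_0^t\!\!\int\chi^2|e^S|^2(|\partial_\theta\phi^1|^2)^\flat\dd X\dd t',\qquad d_*=v_0\mathfrak m\,h^{2/3}\ge N^{-3}.
\]
Integrating \eqref{ddot} gives \eqref{output}, because $\lambda^Ch\le h^{1/4}h^{2/3}$. Clearly $0\le d\le1$. Finally $\tau_*/\lambda=O(\lambda^{-1/2})$, so for $t\ge\lambda^{-1/4}$ the bound \eqref{lower} gives $d(t)\gtrapprox v_0\mathfrak mh^{1/2}$, and hence $d(t)\ge d_*$. \qed

\section{Solutions with finitely many packets}\label{sec:finite}

Each packet has to be tuned to the field of all the others, and this field depends on the tuning. We first prescribe the fields and then use a fixed point argument.

\subsection{The equations with prescribed fields}

Fix $\bphi^\circ$ as in Theorem \ref{thm:main} and $r\in(\frac32,1+2\alpha)$. Let $n_0\le n_1$ with $n_0$ large, and set
\[
a_n=R_ne_1,\qquad B_n=B(a_n,R_n/4).
\]
Sums over $n$ run over $n_0\le n\le n_1$ unless otherwise stated. Constants may depend on $\bphi^\circ$, but not on $n_0,n_1$.

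Let $\mathscr P$ be the set of families $(\Phi_n^0,\Phi_n^1)_{n_0\le n\le n_1}$ such that $\Phi_n^j(t,a_n+\cdot)$ is admissible with the parameters of index $n$. For such a family, let $U_n^j$ be the functions of Proposition \ref{prop:amp}, translated to $B(a_n,2)$. We define two initial conditions,
\[
\bphi^0=\Big(c_*\varphi_0^\circ+\sum_nU_n^0(0),\varphi_1^\circ,\dots,\varphi_{k_0}^\circ,0,\dots\Big),\qquad\bphi^1=\bphi^0+\frac{\zeta(\cdot-a_{n_1+1})}{N_{n_1+1}}\,\be,
\]
where $c_*\in(0,1]$ is chosen so that the first component of $\bphi^0$ has the same $L^2$ norm as $\varphi^\circ_0$. The small charge added in $\bphi^1$ will start the transfer. The potential created near $a_n$ by the nuclei and by the charges outside $B_n$ is
\[
\mathcal F_n[\bpsi]=V+w*(\mathbf 1_{B_n^c}\rho_{\bpsi}).
\]
For $\|\bpsi\|_2\lesssim1$, it is harmonic and $O(R_n^{-1})$ on $B(a_n,5)$. For $j=0,1$ we consider
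\begin{equation}\label{modified}
\begin{gathered}
i\partial_t\bpsi^j=\omega(D)\bpsi^j+\mu F(\bpsi^j)+W^j\bpsi^j,\qquad\bpsi^j(0)=\bphi^j,\\
W^j=V+w*\rho_{\bpsi^j}+\sum_n\chi\Big(\frac{x-a_n}4\Big)\big(\Phi_n^j-\mathcal F_n[\bpsi^j]\big).
\end{gathered}
\end{equation}
On bounded sets of $\ell^2(L^2)$, the last sum is bounded in $W^{2,\infty}$ and is a Lipschitz function of $\bpsi^j$. By Lemma \ref{lem:NL} and \eqref{tameH}, for short times Duhamel's formula defines a contraction, for the distance of $L^\infty_tL^2_x$, on a ball of $L^\infty_tH^r_x$. So \eqref{modified} has a local solution, continuous in $\ell^2(H^r)$. It conserves the mass of each orbital, and it can be continued as long as it stays bounded. Since $W^j$ is real, Lemma \ref{lem:prop} with $O=\{l\}$ gives
\begin{equation}\label{decay}
\|\zeta_l\bpsi^j(t)\|_2\lesssim e^{-|l|/4}+\sum_{n=n_0}^{n_1+j}N_n^{-1/2}e^{-|l-a_n|/4}.
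\end{equation}

\begin{lemma}\label{lem:glue}
There are $T\in(0,1]$ and $L_0\ge1$ such that, for $n_0$ large, for all $n_1\ge n_0$ and all families in $\mathscr P$, the solutions $\bpsi^j$ exist on $[0,T]$ and $\bv^j=\bpsi^j-\sum_nU_n^j\be$ satisfies
\begin{equation}\label{glue}
\|\bv^j\|_{L^2(B_n)}\le e^{-\lambda_n^2/3},\qquad\|\bv^j\|_\infty\le L_0,\qquad\|\zeta_l\bv^j\|_{H^1}\le\epsilon_l .
\end{equation}
Here $\sum_l\epsilon_l^2\lesssim1$, and $(\epsilon_l)$ does not depend on $n_1$, on $t$ or on the family.
\end{lemma}

\begin{proof}
We drop $j$. On the support of $U_n$ we have $W=\Phi_n+w*(\mathbf 1_{B_n}\rho_{\bpsi})$. So $\bu=\bpsi-U_n\be$ solves
\[
i\partial_t\bu=\omega(D)\bu+(\mu|\bpsi|^{2\alpha}+W)\bu+\big(\mu|\bpsi|^{2\alpha}-\mu|U_n|^{2\alpha}+w*g\big)U_n\be+O_{L^2}(e^{-\lambda_n^2/2}),
\]
with $g=\mathbf 1_{B_n}(|\bpsi|^2-|U_n|^2)$. As $U_n$ is supported in a ball of radius $2$, Minkowski's inequality gives $\|(w*g)U_n\|_2\lesssim A_n\|g\|_1\lesssim A_n\|\bu\|_{L^2(B_n)}$. By \eqref{pt1} and \eqref{weight},
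\[
\frac{\mathrm d}{\mathrm dt}\|m_{B_n}\bu\|_2^2\lesssim A_n\|m_{B_n}\bu\|_2^2+e^{-\lambda_n^2}.
\]
Initially $\|m_{B_n}\bu\|_2\le e^{-cR_n}$. Since $A_n=o(\lambda_n^2)$, the first bound in \eqref{glue} holds as long as the solution exists.

We prove the second bound by continuity. Suppose that $\|\bv\|_\infty\le2L_0$ on some interval $[0,t_1]$, $t_1\le T$. By \eqref{tame} and \eqref{ell},
\[
\|\zeta_l(\mu F(\bpsi)+W\bpsi)\|_{H^r}\lesssim\Big(L_0+\sum_nA_n\mathbf 1_{|l-a_n|\le6}\Big)\sum_{|l'-l|\le3}\|\zeta_{l'}\bpsi\|_{H^r}.
\]
For $O\subset\R^3$ let $Y_O(t)=\sup_le^{-\dist(l,O)/4}\|\zeta_l\bpsi(t)\|_{H^r}$, and let $Y_n=Y_{B(0,2R_n)}$. Duhamel's formula and \eqref{offdiag} give
\begin{equation}\label{YO}
Y_O(t)\lesssim Y_O(0)+\int_0^t\Big(L_0Y_O+\sum_nA_ne^{-\dist(a_n,O)/4}Y_n\Big)\dd t' .
\end{equation}
For $n_0$ large in terms of $L_0$, this implies
\[
Y_n(t)\lesssim N_n+\int_0^t\Big(A_nY_n+\sum_{n<n'\le n_1}A_{n'}e^{-R_{n'}/8}Y_{n'}\Big)\dd t' .
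\]
By downward induction from $n=n_1$, we get $Y_n\le e^{CA_n}$ with $C$ independent of $n$, since at each step the last sum is at most $1$.

Next apply \eqref{YO} to $O_*=\R^3\setminus\bigcup_nB(a_n,R_n/8)$. We have $Y_{O_*}(0)\lesssim1$, and the sum over $n$ is again at most $1$. Hence $Y_{O_*}(t)\le Ce^{CL_0t}$. By the Sobolev embedding, $|\bv|=|\bpsi|\le C_1e^{C_1L_0t}$ on $O_*$, with $C_1\ge1$ independent of $L_0$ and $T$. We choose $L_0=2C_1$, and then $T$ such that $e^{C_1L_0T}\le2$.

For $|l-a_n|\le R_n/8+1$, we interpolate between $\|\zeta_l\bv\|_2\lesssim e^{-\lambda_n^2/3}$ and $\|\zeta_l\bv\|_{H^r}\le e^{CA_n}$. As $r>\frac32$, we find
\[
\|\zeta_l\bv\|_\infty+\|\zeta_l\bv\|_{H^1}\le e^{-c\lambda_n^2}.
\]
Thus $\|\bv\|_\infty\le L_0$ on $[0,t_1]$, and the solution extends to $[0,T]$.

The last display also gives the third bound in \eqref{glue} for these $O(R_n^3)$ values of $l$. For the other values, we interpolate between \eqref{decay} and $Y_{O_*}\lesssim1$, and we extend the sum in \eqref{decay} to all $n\ge n_0$.
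\end{proof}

From now on $T$ is the time given by Lemma \ref{lem:glue}. By \eqref{glue} and Proposition \ref{prop:amp} ii), for every $\sigma<1$ and $n_0\le n\le n_1$,
\begin{equation}\label{unif}
\|\bpsi^j(t)\|_{H^\sigma}\le C_\sigma,\qquad|\bpsi^j|\le\tfrac65A_n\quad\text{outside }\bigcup_{n'>n}B(a_{n'},2).
\end{equation}

\subsection{Self-consistent fields}

\begin{lemma}\label{lem:fixed}
There is a family in $\mathscr P$ such that $\Phi_n^j=\mathcal F_n[\bpsi^j]$ on $[0,T]\times\bar B(a_n,4)$ for all $n$ and $j$. For this family, $\bpsi^0$ and $\bpsi^1$ are strong solutions of \eqref{KS} in $\ell^2(H^r)$.
\end{lemma}

\begin{proof}
The set $\mathscr P$ is convex, and closed for the uniform norm. The map $(\Phi_n^j)\mapsto(\mathcal F_n[\bpsi^j])$ sends it into itself, since $\mathcal F_n=O(R_n^{-1})$.

Let $n_1$ be fixed. The solutions are then uniformly bounded in $L^\infty\cap H^1$. By \eqref{pt2}, \eqref{HLS} and Gronwall's lemma, they depend continuously in $\Cc([0,T];\ell^2(L^2))$ on the $\Phi_n^j$ and on $\bphi^j$. With Proposition \ref{prop:amp} i), this shows that the map is continuous.

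Moreover $\partial_t\bpsi^j$ is bounded in $L^2$, so the $\mathcal F_n[\bpsi^j]$ are uniformly Lipschitz on $[0,T]\times\bar B(a_n,4)$. The range of the map is thus relatively compact, and Schauder's theorem gives a fixed point. At a fixed point, \eqref{modified} reduces to \eqref{KS}.
\end{proof}

\section{Non-uniqueness}\label{sec:cascade}

\subsection{Transfer from one packet to the next}

Let $\bpsi^0,\bpsi^1$ be given by Lemma \ref{lem:fixed}. Set
\[
\varrho=\rho_{\bpsi^1}-\rho_{\bpsi^0},\qquad O_n=B(0,R_{n+1}/2),\qquad\Xi_n=w*(\mathbf 1_{O_n^c}\varrho).
\]
Thus $\Xi_n$ is the difference between the two potentials created by the charges beyond the $n$-th packet. For $n_0\le n\le n_1$ we consider two statements.

\begin{itemize}
\item[(F$_n$)] There are a number $E_0\ge R_{n+1}^{-4}$ and a continuous function $E:[0,T]\to[-1,1]$ which does not change sign, with $|E(t)|\ge E_0$ for $t\ge1/\lambda_n$, such that
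\begin{align*}
|\nabla\Xi_n|&\lesssim|E|+E_0&&\text{for }|x|\le R_{n+1}/4,\\
|\nabla\Xi_n-Ee_1|&\le E_0/R_n&&\text{for }|x|\le2R_n .
\end{align*}
\item[(D$_n$)] The conclusion of Proposition \ref{prop:amp} iv) holds for $U_n^0(t,a_n+\cdot)$ and $U_n^1(t,a_n+\cdot)$.
\end{itemize}

To deduce (D$_n$) from (F$_n$), we must control the reaction of everything inside $O_n$. The packet weighs the incoming field with the factor $e^{-2\lambda_nt}$. Thanks to the constant in \eqref{pt2}, the reaction grows more slowly than $e^{2\lambda_nt}$.

\begin{lemma}\label{lem:FD}
For $n_0$ large, \emph{(F$_n$)} implies \emph{(D$_n$)}.
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for $\langle\cdot\rangle_{\lambda_n}$, and let $\bar E=|E|+E_0$. By (F$_n$),
\begin{equation}\label{Elow}
\langle\bar E\rangle\lesssim\langle E\rangle,\qquad\langle E\rangle\gtrsim E_0/\lambda_n,\qquad\text{hence}\quad\langle E\rangle\ge e^{-\lambda_n^{1/8}}.
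\end{equation}
Let $\tilde\bpsi=\exp\big(i\int_0^t\Xi_n(t',0)\dd t'\big)\bpsi^1$, $\bu=\tilde\bpsi-\bpsi^0$, $m=m_{O_n}$ and $Y=\|m\bu\|_2$. Then $Y(0)\le e^{-cR_{n+1}}$ and
\begin{multline*}
i\partial_t\bu=\big(\omega(D)+V+w*\rho_{\bpsi^0}\big)\bu+\mu\big(F(\tilde\bpsi)-F(\bpsi^0)\big)\\
+\big(w*(\mathbf 1_{O_n}\varrho)\big)\tilde\bpsi+\big(\Xi_n-\Xi_n(t,0)\big)\tilde\bpsi .
\end{multline*}
We apply \eqref{weight} and estimate the last three terms.

By \eqref{pt2}, \eqref{unif} and $\alpha|\mu|A_n^{2\alpha}=\lambda_n$, the exchange term contributes at most $\frac{12}5\lambda_nY^2+e^{-cR_{n+1}}$ to $\frac{\mathrm d}{\mathrm dt}Y^2$. The last term accounts for the balls $B(a_{n'},2)$ with $n'>n$, on which $m^2\max(|\bpsi^0|,|\bpsi^1|)^{2\alpha}\le e^{-cR_{n'}}$.

Since $|\varrho|\le|\bu|(|\bpsi^0|+|\bpsi^1|)$ and $H^{1/2}\subset L^3$, \eqref{HLS} and \eqref{unif} give $\|(w*(\mathbf 1_{O_n}\varrho))\tilde\bpsi\|_2\lesssim Y$.

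For $|x|\le R_{n+1}/4$ we have $|\Xi_n-\Xi_n(t,0)|\lesssim\bar E|x|$, and by \eqref{decay} the $L^2$ norm of $|x|\bpsi^1$ on this ball is $O(R_n)$. Outside this ball, $\Xi_n$ is bounded by \eqref{HLS}, and $m\bpsi^1$ has $L^2$ norm at most $e^{-cR_{n+1}}$ by \eqref{decay}.

Altogether, since $Ce^{-cR_{n+1}}\le E_0^2$,
\[
\frac{\mathrm d}{\mathrm dt}Y^2\le3\lambda_nY^2+CR_n\bar E\,Y+E_0^2 .
\]
Gronwall's lemma, applied to $(Y^2+E_0^2)^{1/2}$, gives
\[
Y(t)\le2E_0e^{\frac32\lambda_nt}+CR_n\int_0^te^{\frac32\lambda_n(t-t')}\bar E(t')\dd t' .
\]
As $\frac32<2$, this and \eqref{Elow} imply $\langle Y\rangle\lesssim R_n\langle E\rangle$.

Now $\Phi_n^1-\Phi_n^0=\Xi_n+w*(\mathbf 1_{O_n\setminus B_n}\varrho)$, and $\|\mathbf 1_{O_n}\varrho\|_1\lesssim Y$. Hence, on $\bar B(a_n,4)$,
\[
|\nabla(\Phi_n^1-\Phi_n^0)-Ee_1|\lesssim R_n^{-1}E_0+R_n^{-2}Y .
\]
In coordinates centered at $a_n$, we thus have $\Phi_n^1-\Phi_n^0=c_0(t)+E(t)x_1+\Psi$ with $\langle\sup|\Psi|\rangle\lesssim R_n^{-1}\langle E\rangle$. So \eqref{input} holds.
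\end{proof}

\begin{lemma}\label{lem:DF}
For $n_0$ large, \emph{(F$_{n_1}$)} holds, and \emph{(D$_{n+1}$)} implies \emph{(F$_n$)} for $n_0\le n<n_1$. The implicit constant in \emph{(F$_n$)} does not depend on $n$.
\end{lemma}

\begin{proof}
Write $R,N,h,\lambda,a$ for the quantities of index $n+1$.

Let first $n=n_1$, and $\mathsf m(t)=\int_{O_n^c}\rho_{\bpsi^1}$. Lemma \ref{lem:prop} with $O=\{a\}$ gives $\mathsf m(t)\gtrsim N^{-2}$. By \eqref{decay},
\[
\int_{O_n^c}\rho_{\bpsi^0}\le e^{-cR},\qquad\int_{O_n^c}|x'-a|\,\rho_{\bpsi^1}(x')\dd x'\lesssim1 .
\]
For $x'\notin O_n$ we have $|\nabla w(x-x')|\lesssim R^{-2}$ if $|x|\le R/4$, and
\[
|\nabla w(x-x')-\kappa R^{-2}e_1|\lesssim R^{-3}(R_n+|x'-a|)\qquad\text{if }|x|\le2R_n .
\]
So (F$_n$) holds with $E=\kappa R^{-2}\mathsf m$ and $E_0=cR^{-2}N^{-2}$.

Let now $n<n_1$ and assume (D$_{n+1}$). We split $\mathbf 1_{O_n^c}\varrho=\varrho_1+\varrho_2+\varrho_3$, where
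\[
\varrho_1=|U_{n+1}^1|^2-|U_{n+1}^0|^2,\qquad\varrho_3=\mathbf 1_{O_{n+1}^c}\varrho .
\]
Then $\|\varrho_2\|_1\le e^{-\lambda}$, by \eqref{glue} in $B_{n+1}$ and by \eqref{decay} elsewhere. For $|x|\le R/4$, the contributions of $\varrho_2$ and $\varrho_3$ to $\nabla\Xi_n$ are $O(e^{-\lambda}+R_{n+2}^{-2})=O(R^{-4})$.

The function $\varrho_1$ is supported in $B(a,2)$. By Proposition \ref{prop:amp} i)--iii), $\|\varrho_1\|_1\le1$ and $\int\varrho_1=O(e^{-\lambda^2/2})$. Taylor's formula and \eqref{output} give, for $|x|\le R/4$,
\[
\nabla\Xi_n(t,x)=d(t)\nabla^2w(x-a)e_1+O\big(R^{-3}h^{1/4}d_*+R^{-4}\big).
\]
For $|x|\le2R_n$ we have $\nabla^2w(x-a)e_1=2\kappa R^{-3}e_1+O(R_nR^{-4})$. Since $d_*\ge N^{-3}$ and $\lambda^{-1/4}\le1/\lambda_n$, the relations \eqref{hier} show that (F$_n$) holds with $E=2\kappa R^{-3}d$ and $E_0=2|\kappa|R^{-3}d_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

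Fix $n_0$ large. For $n_1\ge n_0$, let $\bpsi^{0,[n_1]}$ and $\bpsi^{1,[n_1]}$ be the solutions of Lemma \ref{lem:fixed}. By Lemmas \ref{lem:FD} and \ref{lem:DF} and downward induction, (D$_n$) holds for $n_0\le n\le n_1$. With the first bound in \eqref{glue}, we get
\begin{equation}\label{dipole}
\int_{B(a_n,2)}(x-a_n)\cdot e_1\,\big(\rho_{\bpsi^{1,[n_1]}(t)}-\rho_{\bpsi^{0,[n_1]}(t)}\big)\dd x\le-\tfrac12N_n^{-3}
\end{equation}
for $n_0\le n\le n_1$ and $\lambda_n^{-1/4}\le t\le T$.

We let $n_1\to\infty$. The solutions have at most $k_0+1$ non-zero orbitals. They are bounded in $H^{\sigma'}$ for all $\sigma'<1$ by \eqref{unif}, their $L^2$ tails are uniformly small by \eqref{decay}, and their time derivatives are bounded in $H^{-1/2}$ by the equation. By the theorems of Rellich and Arzel\`a-Ascoli and by interpolation, along a subsequence
\[
\bpsi^{j,[n_1]}\to\bpsi^j\quad\text{in }\Cc([0,T];\ell^2(H^{\sigma'})),\qquad j=0,1,\quad\sigma'<1 .
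\]
The right-hand side of \eqref{KS} is continuous from $\ell^2(H^{\sigma'})$ to $\ell^2(H^{\sigma'-1})$ for $\frac12\le\sigma'<1$. So the limits are strong solutions, which proves i) and iii).

The approximating solutions belong to $\Cc([0,T];\ell^2(H^1))\cap\Cc^1([0,T];\ell^2(L^2))$, so they conserve the masses and the energy. These quantities are continuous on $\ell^2(H^{1/2})$, and ii) follows.

The two approximating initial conditions differ by $O(N_{n_1+1}^{-1})$. Hence $\bpsi^0(0)=\bpsi^1(0)=:\bphi$, and $\varphi_k=\varphi_k^\circ$ for $k\ge1$. By Proposition \ref{prop:amp} i), $\varphi_0$ is a multiple of $\varphi_0^\circ$ plus a sum of smooth functions supported in the balls $\bar B(a_n,2)$. It has the same $L^2$ norm as $\varphi_0^\circ$, so orthonormality is preserved. We may assume $\sigma\ge0$, and then
\[
\|\varphi_0-\varphi_0^\circ\|_{H^\sigma}\lesssim\sum_{n\ge n_0}h_n^{-8}N_n^{\sigma-1},
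\]
which tends to $0$ as $n_0\to\infty$. We choose $n_0$ so that the left-hand side is less than $\epsilon$. The time $T$ does not depend on $n_0$.

Finally \eqref{dipole} passes to the limit for every $n\ge n_0$. Given $t\in(0,T]$, we apply it with an $n$ such that $\lambda_n^{-1/4}\le t$. This proves iv). \qed

\section{Uniqueness for regular data}\label{sec:unique}

\subsection{Proof of Theorem \ref{thm:unique}}

Choose $q>2$ with $\sigma>\frac32-\frac1q$. The Strichartz estimates for the wave equation in dimension $3$ \cite{KT}, combined with the Sobolev embedding, give
\[
\|e^{-it|D|}g\|_{L^q([0,1];L^\infty)}\lesssim\|g\|_{H^\sigma}.
\]
The same bound holds for $e^{-it\omega(D)}$ by Duhamel's formula, because $\omega(D)-|D|$ is bounded on $H^\sigma$. It extends to $\ell^2$-valued functions by Minkowski's inequality.

Consider the ball of radius $C\|\bphi\|_{H^\sigma}$ in $L^\infty_tH^\sigma_x\cap L^q_tL^\infty_x$ on $[0,T]$, with the distance of $L^\infty_tL^2_x$. It is a complete metric space. By \eqref{tame} and \eqref{tameH}, the interaction terms in \eqref{KS} are $O(T^{1-1/q})$ in $L^1_tH^\sigma_x$ on this ball. By \eqref{HLS} and $|F'(\bu)|\lesssim|\bu|^{2\alpha}$, their Lipschitz constant from $L^\infty_tL^2_x$ to $L^1_tL^2_x$ is also $O(T^{1-1/q})$. For small $T$, the contraction principle gives a strong solution $\bpsi$ in $\ell^2(H^\sigma)$ which belongs to $L^q_tL^\infty_x$.

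Let $\tilde\bpsi$ be a weak solution with the same initial condition, and $\bu=\tilde\bpsi-\bpsi$. The function $\|\bu\|_2^2$ is absolutely continuous. The potential in the equation for $\tilde\bpsi$ is real and belongs to $L^3+L^\infty$, so
\[
\frac{\mathrm d}{\mathrm dt}\|\bu\|_2^2=2\im\Big\langle\bu,\big(\mu|\tilde\bpsi|^{2\alpha}-\mu|\bpsi|^{2\alpha}+w*(|\tilde\bpsi|^2-|\bpsi|^2)\big)\bpsi\Big\rangle .
\]
By \eqref{pt1} and \eqref{HLS}, this is at most $C(1+\|\bpsi\|_\infty^{2\alpha})\|\bu\|_2^2$. Gronwall's lemma gives $\bu=0$. \qed

\subsection{The remaining cases}

Our results do not decide the endpoint $\sigma=1$, and they concern only the exponent $s=\frac12$ in the family of \cite{BFF}. The construction needs $\mu<0$ for the instability. It also needs the Coulomb term to carry the signal between the packets, so it does not apply to the equation with $w=0$. Finally, the data of Theorem \ref{thm:main} are smooth but decay very slowly at infinity. We do not know whether uniqueness can fail for compactly supported data of finite energy.

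\end{document}
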